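\documentclass[a4paper,twocolumn,nofootinbib,pre,aps]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\newcommand{\ra}{\rangle}
\newcommand{\la}{\langle}
\newcommand{\E}{\mathrm{e}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Semiclassical decay exponent of the offdiagonal function in the eigenstate thermalization hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The offdiagonal function of the eigenstate thermalization hypothesis (ETH) is found numerically to decay exponentially at large energy differences. Semiclassical formulas based on Berry's conjecture do not supply the exponent. In this paper, the exponent is obtained for collective models and for coupled polynomial oscillators, with any fixed number of degrees of freedom and with no assumption about the eigenfunctions. It is set by the distance $\tau(e)$ from the real time axis to the nearest singularity of a classical trajectory of energy $e$. First, every matrix element between energies $e'<e$ is proved to be at most $\exp\{-[\int_{e'}^{e}\tau-o(1)]/\hbar\}$. This extends Landau's one-dimensional exponent, as a rigorous bound, to chaotic systems. Second, for generic linear observables, the rate $\tau$ is proved to be attained at small, $\hbar$-independent energy differences, along a sequence of $\hbar\to0$. Both results are shown to hold for an occupation number in the chaotic three-orbital Lipkin--Meshkov--Glick model.
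\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The eigenstate thermalization hypothesis (ETH) grew out of the works of Feingold and Peres \cite{FP}, Deutsch \cite{Deutsch} and Srednicki \cite{Srednicki} (see Ref.~\cite{Review} for a review). It describes the matrix of an observable $O$ on the energy basis $\{|E_i\ra\}$ by
\begin{equation}\label{ETH}
O_{ij}=O(E_i)\delta_{ij}+f(E_i,E_j)r_{ij},
\end{equation}
with smooth functions $O(e)$ and $f(e,e')$ and erratic numbers $r_{ij}$ of unit variance. Numerically, $f$ has a central peak followed by an exponential tail.

In systems with a classical limit, the peak is fairly well understood. For $|e-e'|$ of order $\hbar$, the function $f^2$ is given by the classical power spectrum \cite{FP,Wilkinson}, and rigorous averaged forms of this relation are known \cite{Zelditch90,CR}. The tail of a classical power spectrum is governed by singularities in complex time \cite{FM}. However, these statements take $\hbar\to0$ at a fixed frequency $(e-e')/\hbar$. At a fixed energy difference, their errors are far larger than the matrix elements.

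Wang and Wang \cite{WW22} listed the exponent of the tail among the open questions on ETH. They derived a formula for $f$ from Berry's conjecture by neglecting correlations among eigenfunction components. In the three-orbital Lipkin--Meshkov--Glick (LMG) model, they found that it gives the scale of the peak but decays much too slowly. Later works based on Berry's conjecture obtained estimates of the bandwidth \cite{WW25,YW26}, but not the exponent.

Two other lines of work bear on the tail. For local Hamiltonians, estimates of nested commutators give exponential upper bounds \cite{ADH,AKL}, which are closely related to operator growth \cite{Parker}. The rates in these bounds come from norms of the couplings and are generally not optimal. For one degree of freedom, Landau's method gives an explicit exponent \cite{LL} (see Ref.~\cite{Bachas} for a rigorous exponential bound for the quartic oscillator and Ref.~\cite{SRA} for a recent application). Its extensions to several degrees of freedom use formal singular saddle points \cite{IP,Khlebnikov}, or the decay of eigenfunctions in configuration space \cite{BL}. A related rigorous method, for Laplacians on analytic manifolds, continues the eigenfunctions to a complex tube \cite{Zelditch11}.

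This leaves two questions for a chaotic system such as the LMG model.

(i) Which classical quantity bounds the matrix elements at an arbitrary fixed energy difference?

(ii) Is the resulting decay rate the true one?

In this paper, we answer both in terms of $\tau(e)$, the half-width of the largest strip of complex time in which all real trajectories of energy $e$ are analytic. For question (i), we prove that any levels $E_i\to e$ and $E_j\to e'$ satisfy
\begin{equation}\label{main1}
\limsup_{\hbar\to0}\hbar\ln|O_{ij}|\le-\Big|\int_{e'}^{e}\tau(E)\,dE\Big| .
\end{equation}
For question (ii), let $f_J(\Delta)$ be the root mean square of $O_{ij}$ over the pairs of levels in a window $J$ with $|E_i-E_j|\ge\Delta$. If the nearest singularities show up in $O$, we prove that
\begin{equation}\label{main2}
\lim_{\Delta\to0}\frac1\Delta\limsup_{\hbar\to0}\hbar\ln f_J(\Delta)=-\inf_{e\in J}\tau(e).
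\end{equation}
Here $\hbar\to0$ is taken first, so that Eq.~(\ref{main2}) concerns exponentially small elements. We verify its hypotheses for the model, parameters and observable of Ref.~\cite{WW22}.

The models and the function $\tau(e)$ are introduced in Sec.~\ref{sec-models}. Equation (\ref{main1}) is derived in Sec.~\ref{sec-upper} and Eq.~(\ref{main2}) in Sec.~\ref{sec-lower}. The LMG model is treated in Sec.~\ref{sec-LMG}, and Sec.~\ref{sec-concl} contains conclusions and discussions.

\section{Models and their classical motion in complex time}\label{sec-models}

In this section, we fix the setting. The models are defined in Sec.~\ref{sec-classes} and the singularity time in Sec.~\ref{sec-tau}. The known semiclassical results to be used are recalled in Sec.~\ref{sec-calculus}.

\subsection{Two classes of models}\label{sec-classes}

We write $\hbar=1/N$, with $N$ a large integer. Each model has $d$ degrees of freedom, basic Hermitian operators $X=(X_1,\dots,X_n)$, and a phase space $\Gamma\subset\mathbb R^n$. A \emph{polynomial operator} $R=R(X)$ is a fixed noncommutative polynomial in $X$ and $\hbar$. Its classical limit $R_\cl(x)$ is obtained by setting $X\to x$ and $\hbar\to0$. The Hamiltonian $H$ and the observable $O$ are formally Hermitian polynomial operators.

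(a) \emph{Collective models.} There are $N$ bosons in orbitals $r=0,\dots,d$. The $X_\alpha$ are the Hermitian real and imaginary parts of $X_{rs}=\hbar b_r^\dagger b_s$, and $H$ is arbitrary. The space $\Gamma$ consists of the matrices $x_{rs}=z_r^*z_s$ with $|z|=1$. The LMG models and finite Bose--Hubbard models belong to this class.

(b) \emph{Coupled oscillators.} Here $X=(\hat{\bm q},\hat{\bm p})$, $\Gamma=\mathbb R^{2d}$ and $H=\hat{\bm p}^2/2+V(\hat{\bm q})$. The potential is a real polynomial of degree $2m$, whose highest homogeneous part is positive for $\bm q\ne0$.

In both classes, a bounded energy interval contains $\OO(N^d)$ levels. The commutation relations give
\begin{equation}\label{Heis}
\frac i\hbar[H,X_\alpha]=P_\alpha(X)
\end{equation}
with polynomial operators $P_\alpha$, and the classical motion obeys $\dot x=\{x,H_\cl\}=P_\cl(x)$. Below, $C$ denotes constants independent of $\hbar$.

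\subsection{Singularities of classical trajectories}\label{sec-tau}

Let $\Phi_t$ be the flow of the polynomial vector field $P_\cl$ on $\mathbb C^n$. For $x\in\Gamma$, the solution $\Phi_{is}(x)$ of $dy/ds=iP_\cl(y)$ exists on a maximal interval $|s|<T(x)$, which is symmetric by complex conjugation. If $T(x)$ is finite, the solution goes to infinity at the ends of this interval. We define
\begin{equation}\label{tau}
\tau(e)=\min\{T(x):\ x\in\Gamma,\ H_\cl(x)=e\},
\end{equation}
with $\tau(e)=\infty$ for an empty energy surface. The domain of a flow is open, so $T$ is lower semicontinuous. Sets of bounded energy are compact. Hence the minimum exists, and $\tau$ is positive and lower semicontinuous.

A flow preserves its own vector field, and the Jacobian $D\Phi_{is}$ is complex linear. Therefore,
\begin{equation}\label{push}
D\Phi_{is}(x)P_\cl(x)=P_\cl(\Phi_{is}(x)).
\end{equation}
This shows that $\Phi_{is}(\Phi_t(x))$ satisfies the Cauchy--Riemann equation in $t+is$. Thus all trajectories of energy $e$ are holomorphic in the strip of half-width $\tau(e)$, and at least one is singular on its boundary when $\tau(e)<\infty$.

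For a bounded open interval $J$ that meets the classical energy range, we put
\begin{equation}
\tau_J=\inf_{e\in J}\tau(e)>0.
\end{equation}
By lower semicontinuity, $\tau_J\to\tau(e)$ as $J$ shrinks to a point $e\in J$. If $\tau$ is finite at one energy, then every $\tau_J$ is finite. This is always the case in class (b) with $m\ge2$ (see Appendix~\ref{app-finite} for both facts).

Some observables, such as $H$ itself, are blind to the singularities. Let $R_O(x)$ be the radius of convergence of the Taylor series of $O_\cl(\Phi_t(x))$ at $t=0$. It is at least $\tau(H_\cl(x))$. We call $O$ \emph{sensitive} in $J$ if
\begin{equation}\label{sensitive}
\inf\{R_O(x):\ x\in\Gamma,\ H_\cl(x)\in J\}=\tau_J .
\end{equation}

Almost every linear observable $\sum_\alpha c_\alpha X_\alpha$ is sensitive. To see this for $\tau_J<\infty$, take $e_k\in J$ with $\tau(e_k)\to\tau_J$, and minimizers $x_k$ in Eq.~(\ref{tau}). The vectors $(c_\alpha)$ with $R_O(x_k)>\tau(e_k)$ form a linear subspace, which is proper because the trajectory of $x_k$ blows up. Equation (\ref{sensitive}) holds outside these countably many subspaces.

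\subsection{Semiclassical calculus}\label{sec-calculus}

Let $\Op$ denote the Berezin--Toeplitz quantization in class (a) and the Weyl quantization in class (b). We apply it to smooth, compactly supported, complex functions $a$ on $\Gamma$. Fix $c$ such that $\Lambda=H+c\ge1$ and $H_\cl+c\ge1$, and define the weighted operator norms
\begin{equation}
\|Z\|_l=\|\Lambda^lZ\Lambda^l\|,\qquad l=0,1,2,\dots
\end{equation}
In class (a), they are all equivalent to $\|Z\|$.

The following facts hold for small $\hbar$. The errors are $\OO(\hbar)$ in each norm $\|\cdot\|_l$, uniformly when $a$ runs over a smooth family with a compact parameter set and a common compact support.

(S1) The norms $\|\Op(a)\|_l$ are bounded. Consider a product of polynomial operators and at least one operator of the form $\Op(a)$. Up to $\OO(\hbar)$, it equals the quantization of the product of the corresponding classical functions.

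(S2) For $F\in C_c^\infty(\mathbb R)$,
\begin{align*}
&\tfrac i\hbar[H,\Op(a)]=\Op(\{a,H_\cl\})+\OO(\hbar),\\
&\tfrac i\hbar[F(H),X_\alpha+\Op(a)]\\
&\qquad=\Op\big(F'(H_\cl)\{x_\alpha+a,H_\cl\}\big)+\OO(\hbar).
\end{align*}

(S3) For each polynomial operator $R$, there is an $l_0$ such that $\|\Lambda^jR\Lambda^{-j-l_0}\|\le C_j$ for all integers $j$. If $R$ is a factor of a monomial of $P_\alpha$, one may take $l_0=1$.

These are the standard product, commutator and functional-calculus rules; see Refs.~\cite{BMS,Charles} for class (a) and Refs.~\cite{HR,DS} for class (b). Fact (S3) is trivial in class (a). In class (b), it expresses the ellipticity of $\Lambda$ with respect to the weight $1+\bm p^2+|\bm q|^{2m}$, which dominates the monomials of $P_\cl=(\bm p,-\nabla V)$.

\section{An upper bound for the offdiagonal elements}\label{sec-upper}

In this section, we derive Eq.~(\ref{main1}). As in Agmon's method \cite{Agmon}, and in Ref.~\cite{AKL} for a linear weight, we conjugate $O$ by an exponential weight and show that the result stays bounded. The main point is that the weight can be pushed all the way to the classical singularity, separately at each energy. An exact equation for the conjugated operators is given in Sec.~\ref{sec-exact} and is solved semiclassically in Sec.~\ref{sec-solve}. The bound follows in Sec.~\ref{sec-bound}.

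\subsection{An exact equation for weighted operators}\label{sec-exact}

Take a real $F\in C_c^\infty(\mathbb R)$ such that
\begin{equation}\label{admissible}
|F'(e)|<\tau(e)\quad\text{for all }e,
\end{equation}
and define
\begin{equation}
X(s)=\E^{sF(H)/\hbar}X\E^{-sF(H)/\hbar},\qquad0\le s\le1 .
\end{equation}
The operators $\E^{\pm sF(H)/\hbar}-1$ involve finitely many eigenstates, which in class (b) are Schwartz functions. At a fixed $\hbar$, the difference $X(s)-X$ is therefore smooth in $s$ in every norm $\|\cdot\|_l$.

We introduce a linear map $D_F$ by
\begin{equation}
(D_FZ)_{ij}=\frac{F(E_i)-F(E_j)}{E_i-E_j}\,Z_{ij},
\end{equation}
where the quotient means $F'(E_i)$ if $E_i=E_j$. Writing $F'(e)=\int dt\,\phi(t)\E^{ite}$, one has the familiar double operator integral \cite{BS}
\begin{equation}
D_FZ=\int dt\,\phi(t)\int_0^1dr\;\E^{irtH}Z\,\E^{i(1-r)tH}.
\end{equation}
Hence $\|D_FZ\|\le\|\phi\|_{L^1}\|Z\|$. With $G(e)=(e+c)^2F(e)$, a comparison of matrix elements gives
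\begin{equation}
\Lambda(D_FZ)\Lambda=D_GZ-\Lambda F(H)Z-Z\Lambda F(H).
\end{equation}
Since $D_F$ commutes with left and right multiplication by $\Lambda$, it follows that
\begin{equation}\label{gain}
\|D_FZ\|_l\le C\|Z\|_{l-1},\qquad l\ge1 .
\end{equation}

The conjugation preserves products and leaves $H$ unchanged. So Eq.~(\ref{Heis}) also holds for $X(s)$. Using $[F(H),Z]=D_F[H,Z]$, one finds the closed equation
\begin{equation}\label{closed}
\frac{dX(s)}{ds}=\frac1\hbar[F(H),X(s)]=-iD_FP(X(s)).
\end{equation}
Its last member contains no factor $1/\hbar$.

Moreover, this member is locally Lipschitz, uniformly in $\hbar$. Let $A$ and $B$ be $n$-tuples of operators in a fixed ball of $\|\cdot\|_l$, the norm of a tuple being the largest norm of a component. The difference $P(X+A)-P(X+B)$ is a finite sum of terms $R_0Z_1R_1\cdots Z_jR_j$. Here the $R$'s are factors of monomials of $P$, one $Z$ is a component of $A-B$, and the other $Z$'s are components of $A$ or $B$. By (S3), the operators $\Lambda^{l-1}R\Lambda^{-l}$, $\Lambda^{-l}R\Lambda^{-l}$ and $\Lambda^{-l}R\Lambda^{l-1}$ are uniformly bounded. Each term thus has a norm $\|\cdot\|_{l-1}$ of at most $C\|A-B\|_l$. Then Eq.~(\ref{gain}) gives
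\begin{equation}\label{Lip}
\big\|D_F[P(X+A)-P(X+B)]\big\|_l\le C\|A-B\|_l .
\end{equation}

\subsection{Semiclassical solution}\label{sec-solve}

The classical counterpart of $X(s)$ is a motion for an energy-dependent imaginary time,
\begin{equation}
y_s(x)=\Phi_{-isF'(H_\cl(x))}(x),\qquad x\in\Gamma .
\end{equation}
By Eq.~(\ref{admissible}), this function is smooth on $[0,1]\times\Gamma$. The difference $y_s-x$ vanishes outside a fixed compact set. From the definition, Eq.~(\ref{push}) and energy conservation, one gets
\begin{subequations}\label{ys}
\begin{align}
\partial_sy_s&=-iF'(H_\cl)P_\cl(y_s),\\
\{y_s,H_\cl\}&=P_\cl(y_s).
\end{align}
\end{subequations}

Set $Y(s)=X+\Op(y_s-x)$. Equations (\ref{ys}), together with (S1) and (S2), give
\begin{align}
\frac{dY}{ds}&=\frac1\hbar[F(H),Y]+\OO(\hbar),\label{Y1}\\
\frac i\hbar[H,Y]&=P(X)+\Op\big(P_\cl(y_s)-P_\cl(x)\big)+\OO(\hbar)\notag\\
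&=P(Y)+\OO(\hbar).\label{Y2}
\end{align}
Applying $D_F$ to Eq.~(\ref{Y2}) and inserting the result into Eq.~(\ref{Y1}), one sees that $Y$ solves Eq.~(\ref{closed}) approximately,
\begin{equation}\label{approx}
\frac{dY}{ds}=-iD_FP(Y)+\OO(\hbar).
\end{equation}

Fix $l\ge1$ and let $\varrho(s)=\|X(s)-Y(s)\|_l$, so that $\varrho(0)=0$. As long as $\varrho\le1$, both $X(s)-X$ and $Y(s)-X$ stay in an $\hbar$-independent ball. Equations (\ref{closed}), (\ref{Lip}) and (\ref{approx}) then imply
\begin{equation}
\varrho(s)\le C\hbar+C\int_0^s\varrho(s')\,ds'.
\end{equation}
Gronwall's inequality gives $\varrho(s)\le C\E^C\hbar$. For small $\hbar$, the continuous function $\varrho$ thus never reaches $1$, and the estimate holds up to $s=1$. (For real time, the use of closed operator equations in mean-field models goes back to Hepp and Lieb \cite{HL}.)

The conjugate of $O$ is the polynomial $O$ evaluated at $X(1)$. For a large enough $l$, (S3) allows us to replace $X(1)$ by $Y(1)$ with an error $\OO(\hbar)$ in operator norm. Using (S1), we obtain
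\begin{multline}\label{Egorov}
\E^{F(H)/\hbar}\,O\,\E^{-F(H)/\hbar}\\
=O+\Op(O_\cl\circ y_1-O_\cl)+\OO(\hbar)
\end{multline}
in operator norm, for every $F$ that obeys Eq.~(\ref{admissible}). This is an Egorov theorem for an energy-dependent imaginary time.

\subsection{The bound}\label{sec-bound}

Let $I$ be a compact interval and $\varphi$ a continuous function with $0\le\varphi<\tau$ on $I$. Since $\tau$ is lower semicontinuous, there is a $\varphi_1\in C_c^\infty(\mathbb R)$ with $0\le\varphi_1<\tau$ everywhere and $\varphi_1\ge\varphi$ on $I$. Subtract from $\varphi_1$ a bump of the same integral, placed below $I$ and below the classical energy range, where $\tau=\infty$. The result is the derivative of an $F\in C_c^\infty(\mathbb R)$ that obeys Eq.~(\ref{admissible}).

For $E_i,E_j\in I$, the $(i,j)$ element of the right-hand side of Eq.~(\ref{Egorov}) is bounded, by (S1) and (S3). That of the left-hand side is $\E^{[F(E_i)-F(E_j)]/\hbar}O_{ij}$. Since $|O_{ij}|=|O_{ji}|$, we arrive at the first result.

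\emph{For every polynomial observable and every continuous $\varphi$ with $0\le\varphi<\tau$ on a compact interval $I$, there is a constant $C$ such that}
\begin{equation}\label{bound}
|O_{ij}|\le C\exp\Big(-\frac1\hbar\Big|\int_{E_j}^{E_i}\varphi(e)\,de\Big|\Big)
\end{equation}
\emph{for all small $\hbar$ and all levels $E_i,E_j\in I$.}

The function $\tau$ is an increasing limit of such functions $\varphi$. Equation (\ref{main1}) therefore follows by monotone convergence. No average over levels has been taken, so the bound also covers scarred and other exceptional eigenstates.

As a check, take $d=1$ and $V=q^4/4$. The trajectories are time translates of $a\operatorname{cn}(at)$, with $a=(4e)^{1/4}$ and modulus $1/\sqrt2$. Their poles give $\tau(e)=K/a$, where $K$ is the complete elliptic integral. This is the imaginary time needed to go from a turning point to infinity, and Eq.~(\ref{main1}) reproduces Landau's exponent \cite{LL}. For a positive homogeneous quartic potential in any dimension, scaling gives $\tau(e)=\tau(1)e^{-1/4}$. The integral in Eq.~(\ref{main1}) is then $\frac43\tau(1)|e^{3/4}-e'^{3/4}|$, whether or not the motion is chaotic.

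\section{The decay exponent of $f(e,e')$}\label{sec-lower}

In this section, we show that the rate $\tau$ cannot be improved. The statement is given in Sec.~\ref{sec-setup}. In Sec.~\ref{sec-Taylor}, we show that a faster decay would make certain polynomials in $\hbar$ exponentially small at many points $\hbar=1/N$. In Sec.~\ref{sec-extra}, we carry this estimate to $\hbar=0$, where it contradicts the existence of the classical singularity. Polynomial inequalities in the variable $1/N$ have been used for a different purpose in random-matrix theory \cite{CGTV}.

\subsection{Setup}\label{sec-setup}

Let $J$ be a bounded open interval with $\tau_J<\infty$. For $\Delta>0$, let $f_J^2(\Delta)$ be the mean of $|O_{ij}|^2$ over the pairs with
\begin{equation}\label{pairs}
E_i,E_j\in J,\qquad|E_i-E_j|\ge\Delta,
\end{equation}
and zero if there is no such pair. There are $\OO(N^{2d})$ pairs, so
\begin{equation}\label{maxmean}
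f_J(\Delta)\le\max|O_{ij}|\le CN^df_J(\Delta).
\end{equation}
Factors of the density of states thus have no effect on the exponent.

Fix $\theta\in(0,1)$. In Eq.~(\ref{bound}), choose $\varphi$ to vanish at the ends of $J$ and to equal $(1-\theta/2)\tau_J$ outside small neighborhoods of them. For each $\Delta>0$ and all large $N$, this gives
\begin{equation}\label{upper}
f_J(\Delta)\le\E^{-(1-\theta)\tau_J\Delta/\hbar}.
\end{equation}
The second result is the converse.

\emph{If $O$ is sensitive in $J$, there is a $\Delta_0>0$ such that, for each $\Delta\in(0,\Delta_0)$, the inequality}
\begin{equation}\label{lower}
f_J(\Delta)\ge\E^{-(1+\theta)\tau_J\Delta/\hbar}
\end{equation}
\emph{holds on a set of integers $N=1/\hbar$ of positive upper density.}

Since $\theta$ is arbitrary, Eqs.~(\ref{upper}) and (\ref{lower}) give Eq.~(\ref{main2}). For the proof, we write $\tau=\tau_J$ and $\beta=(1+\theta)^{1/4}$. We call $N$ \emph{exceptional} if Eq.~(\ref{lower}) holds, and we assume, for a contradiction, that the exceptional $N$ have density zero.

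\subsection{Taylor coefficients as polynomials in $\hbar$}\label{sec-Taylor}

Take $x\in\Gamma$ with $e=H_\cl(x)\in J$, and $\eta>0$ with $I=[e-\eta,e+\eta]\subset J$. Let $|\psi\ra$ be the coherent state at $x$. The Taylor coefficients in time of the expectation value of $O$ are
\begin{equation}\label{ck}
c_k(\hbar)=\frac1{k!}\la\psi|\mathcal L^kO|\psi\ra,\qquad\mathcal L=\frac i\hbar[H,\,\cdot\,].
\end{equation}
They have two properties, which are proved in Appendix~\ref{app-coherent}.

First, for $k\ge1$, $c_k$ is a polynomial in $\hbar$ of degree at most $\gamma k$, where the integer $\gamma$ depends only on $H$ and $O$. Its value $c_k(0)$ is the $k$th Taylor coefficient of $O_\cl(\Phi_t(x))$.

Second, levels outside $I$ contribute little. With $\psi_i=\la E_i|\psi\ra$ and $\omega_{ij}=(E_i-E_j)/\hbar$, for large $k$ and small $k\hbar$,
\begin{equation}\label{local}
\Big|c_k(\hbar)-\sum_{E_i,E_j\in I}\psi_i^*\psi_jO_{ij}\frac{(i\omega_{ij})^k}{k!}\Big|\le\big(C\sqrt{k\hbar}\big)^k,
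\end{equation}
where $C$ is independent of $k$ and $\hbar$.

We rescale the polynomials as
\begin{equation}
p_k(v)=\tau^kc_k(\tau\Delta v/k).
\end{equation}
The value $\hbar=1/N$ corresponds to $v_N=k/(\tau\Delta N)$. By the Cauchy--Hadamard formula,
\begin{equation}\label{atzero}
\limsup_{k\to\infty}\frac1k\ln|p_k(0)|=-\ln\frac{R_O(x)}\tau .
\end{equation}

Fix $L\ge2$. By \emph{nodes}, we mean the points $v_N\le2L$ with $N\le k^2$. At a node, $k\hbar\le2L\tau\Delta$. The error in Eq.~(\ref{local}) therefore contributes at most $(C\tau\sqrt{2L\tau\Delta})^k$ to $p_k$. This is smaller than any prescribed exponential of $k$ once $\Delta$ is small.

Consider now the sum in Eq.~(\ref{local}), at a fixed $\Delta$ and for $k\to\infty$. One has $\sum|\psi_i\psi_j|\le CN^d=\E^{o(k)}$. For a given pair, put $u=\tau|\omega_{ij}|/k$, so that $|E_i-E_j|=uv_N\Delta$. Since $k!\ge(k/\E)^k$,
\begin{equation}\label{term}
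\tau^k|O_{ij}|\frac{|\omega_{ij}|^k}{k!}\le|O_{ij}|\,\E^{k(1+\ln u)}.
\end{equation}
By Eq.~(\ref{bound}) with $\varphi=(1-\varepsilon)\tau$, the right-hand side is at most
\begin{equation}\label{term1}
C_\varepsilon\,\E^{k[1+\ln u-(1-\varepsilon)u]}\le C_\varepsilon(1-\varepsilon)^{-k}.
\end{equation}
As $\varepsilon>0$ is arbitrary, we find, uniformly,
\begin{equation}\label{node1}
|p_k(v_N)|\le\E^{o(k)}\quad\text{at all nodes}.
\end{equation}

A better estimate holds if $N$ is not exceptional and $\beta\le v_N\le\beta^2$. A pair with $\beta^{-1}\le u\le\beta$ then satisfies Eq.~(\ref{pairs}), and Eq.~(\ref{maxmean}) gives
\begin{equation}
|O_{ij}|\le CN^d\E^{-\beta^4k/v_N}\le\E^{-\beta^2k+o(k)}.
\end{equation}
Since $1+\ln u\le\beta$, the term (\ref{term}) is at most $\E^{-(\beta^2-\beta)k+o(k)}$. For the remaining $u$, we use the left-hand side of Eq.~(\ref{term1}). Its exponent is concave in $u$, so for small $\varepsilon$ it is bounded by its values at $u=\beta^{\pm1}$. Letting $\varepsilon\to0$, we get
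\begin{equation}\label{node2}
|p_k(v_N)|\le\E^{-\sigma k+o(k)}
\end{equation}
at the nonexceptional nodes in $[\beta,\beta^2]$, where
\begin{equation}
\sigma=\min\{\beta^2-\beta,\ \beta-1-\ln\beta,\ \beta^{-1}-1+\ln\beta\}
\end{equation}
is positive and depends only on $\theta$. The nodes in this interval have $N\le k/(\tau\Delta)$. By our assumption, only $o(k)$ of them are exceptional.

\subsection{Extrapolation to $\hbar=0$}\label{sec-extra}

We first pass from nodes to intervals by the Remez inequality \cite{BE}. Suppose that a polynomial of degree at most $\ell$ is bounded by $B$ on an interval, apart from a subset of relative length $\kappa<1$. The inequality states that it is then bounded by
\begin{equation}
B\Big(\frac{1+\sqrt\kappa}{1-\sqrt\kappa}\Big)^\ell
\end{equation}
on the whole interval.

Neighboring nodes are separated by $v_Nv_{N+1}\tau\Delta/k\le4L^2\tau\Delta/k$, and the smallest node tends to zero. A set $\{|p_k|>B\}$ on the real line has at most $\gamma k+1$ components, because $|p_k|^2$ is a real polynomial of degree at most $2\gamma k$. A component that contains $j$ nodes meets at most $j+1$ gaps between nodes. It follows that the bound (\ref{node1}) fails on a subset of $[0,L]$ of length at most $4\gamma L^2\tau\Delta+o(1)$. The same is true of the bound (\ref{node2}) on $[\beta,\beta^2]$. The Remez inequality now gives
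\begin{subequations}
\begin{align}
|p_k|&\le\E^{\delta k+o(k)}&&\text{on }[0,L],\label{int1}\\
|p_k|&\le\E^{(\delta-\sigma)k+o(k)}&&\text{on }[\beta,\beta^2],\label{int2}
\end{align}
\end{subequations}
where $\delta\to0$ as $\Delta\to0$ at fixed $\theta$ and $L$.

Next, we go to complex $v$. By Bernstein's lemma \cite{Ransford}, a polynomial of degree $\ell$ that is bounded by $B$ on $[-1,1]$ is bounded by $B\E^{\ell r}$ inside the ellipse with foci $\pm1$ and major semiaxis $\cosh r$. In the variable $1-2v/L$, the disk $|v|\le4$ lies in the ellipse of semiaxis $1+8/L\le\cosh(4/\sqrt L)$. Hence, Eq.~(\ref{int1}) gives
\begin{equation}\label{disk}
|p_k(v)|\le\E^{(\delta+4\gamma/\sqrt L)k+o(k)},\qquad|v|\le4 .
\end{equation}

Finally, remove the slit $[\beta,\beta^2]$ from this disk, and let $\nu>0$ be the harmonic measure of the slit seen from $v=0$. It depends only on $\theta$. The function $\ln|p_k|$ is subharmonic, so its value at the origin is at most the harmonic average of its boundary values. Equations (\ref{atzero}), (\ref{int2}) and (\ref{disk}) yield
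\begin{equation}\label{contra}
\nu\sigma\le\ln\frac{R_O(x)}\tau+\frac{4\gamma}{\sqrt L}+\delta .
\end{equation}

The left-hand side is fixed by $\theta$. Each term on the right can be made smaller than $\nu\sigma/3$. We first choose $x$ by Eq.~(\ref{sensitive}), then $L$ large, and then $\Delta_0$ small. We also take $\Delta_0$ so small that Eq.~(\ref{local}) applies at the nodes and its error contributes less than $\E^{-\sigma k}$. For $\Delta<\Delta_0$, Eq.~(\ref{contra}) is then false. This proves Eq.~(\ref{lower}) on a set of positive upper density, and with it Eq.~(\ref{main2}).

\section{Application to the LMG model}\label{sec-LMG}

In this section, we check the two hypotheses of Eq.~(\ref{main2}) in the case studied numerically in Ref.~\cite{WW22}. The model is recalled in Sec.~\ref{sec-LMGmodel}. Finiteness of $\tau_J$ is shown in Sec.~\ref{sec-LMGfinite}, and sensitivity in Sec.~\ref{sec-LMGsens}.

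\subsection{The model}\label{sec-LMGmodel}

The symmetric sector of the three-orbital LMG model is of class (a), with $d=2$ and $N$ the particle number. Its Hamiltonian is
\begin{equation}
H=\epsilon_1X_{11}+\epsilon_2X_{22}+\lambda g(X),
\end{equation}
where
\begin{align}
g(X)={}&\mu_1(X_{10}^2+X_{01}^2)+\mu_2(X_{20}^2+X_{02}^2)\notag\\
&+\mu_3(X_{21}X_{20}+X_{02}X_{12})\notag\\
&+\mu_4(X_{12}X_{10}+X_{01}X_{21}).
\end{align}
Our $\epsilon_r$ and $\mu_t$ are the primed parameters of Ref.~\cite{WW22}, where the chaotic case
\begin{gather}
\epsilon_1=44,\quad\epsilon_2=64.4,\quad\lambda=2,\notag\\
(\mu_1,\mu_2,\mu_3,\mu_4)=(18.56,\,27.4,\,25.28,\,7.024)\label{param}
\end{gather}
was studied. The observable is the relative occupation $O=X_{11}$, written there as $K_{11}/\Omega$.

\subsection{Finiteness of the exponent}\label{sec-LMGfinite}

The point $z=(1,0,0)$ is an equilibrium of energy zero. In canonical coordinates $z_r=(q_r+ip_r)/\sqrt2$, the quadratic part of $H_\cl$ is
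\begin{equation}
\sum_{r=1,2}\Big[\frac{\epsilon_r}2(q_r^2+p_r^2)+\lambda\mu_r(q_r^2-p_r^2)\Big].
\end{equation}
The linearized flow has eigenvalues $\pm\kappa_r$, with $\kappa_r^2=4\lambda^2\mu_r^2-\epsilon_r^2$. For Eq.~(\ref{param}), one has $\kappa_2>\kappa_1>0$. No higher multiple of $\kappa_2$ is an eigenvalue. By the Poincar\'e--Lyapunov theorem \cite{CFL}, there is then a nonconstant real-analytic curve $W(\zeta)$ through the equilibrium, defined near $\zeta=0$, such that $W(\E^{\kappa_2t})$ is a trajectory.

Suppose that $\tau(0)=\infty$. This trajectory is then an entire function with period $2\pi i/\kappa_2$. It is bounded for $0\le\operatorname{Im}t\le2\pi/\kappa_2$, because $\Phi_{is}(x)$ is continuous and the energy surface is compact. By Liouville's theorem it is constant, which is a contradiction. Thus $\tau(0)<\infty$, and Appendix~\ref{app-finite} gives $\tau_J<\infty$ for every $J$ that meets the classical energy range.

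\subsection{Sensitivity of the occupation number}\label{sec-LMGsens}

Let $\tau(e)<\infty$, and let $x$ be a minimizer in Eq.~(\ref{tau}). The matrices $x(s)=\Phi_{is}(x)$ have rank one and trace one, by analytic continuation, and they diverge as $s\to\tau(e)$. A limit point $\xi$ of $x(s)/|x(s)|$ has rank one and trace zero.

Suppose that $R_O(x)>\tau(e)$. Then each time derivative of $x_{11}$ stays bounded as $s\to\tau(e)$, and so does the energy. The $k$th derivative is a polynomial of degree at most $k+1$ in $x(s)$. Its part of degree $k+1$ is the $k$th derivative of $x_{11}$ along the flow generated by $\lambda g$ alone. Dividing by $|x(s)|^{k+1}$, one sees that this part vanishes at $\xi$, for every $k\ge0$. In the same way, $g(\xi)=0$. Hence,
\begin{equation}\label{null}
g=0\quad\text{and}\quad x_{11}=0
\end{equation}
along the local trajectory of $g$ through $\xi$.

In Appendix~\ref{app-null}, we show that no traceless matrix of rank one has this property for the parameters (\ref{param}). Therefore $R_O(x)=\tau(e)$, and $X_{11}$ is sensitive. We conclude that \emph{Eqs.~(\ref{main1}) and (\ref{main2}) hold for $O=X_{11}$ in the model (\ref{param}), with $0<\tau_J<\infty$, in every bounded open window $J$ that meets the classical energy range.}

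\section{Conclusions and discussions}\label{sec-concl}

\subsection{Summary}

The tail of the offdiagonal function has been expressed through one classical quantity, the singularity time $\tau(e)$. Equation (\ref{bound}) bounds every matrix element, at any energy difference, by Landau's integral of $\tau$. Equations (\ref{upper}) and (\ref{lower}) show that $\tau$ is the optimal rate at small but macroscopic differences. In the sense of Eq.~(\ref{main2}), with the window shrinking to $e$,
\begin{equation}
f^2(e,e')\sim\exp[-2\tau(e)|e-e'|/\hbar].
\end{equation}
For the LMG model of Ref.~\cite{WW22}, these statements need no unproved assumption.

\subsection{Some discussions}

The formula for $f$ in Ref.~\cite{WW22} depends on $\hbar$ only through powers. By Eq.~(\ref{bound}), at fixed $e\ne e'$ where it is nonzero, it is too large by a factor exponential in $1/\hbar$. This quantifies the discrepancy observed there. The correlations it neglects are taken into account here through the operator identity (\ref{Heis}).

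The results have three limitations. The lower bound is proved on a set of $N$ of positive upper density, and not for all large $N$. It matches the upper bound to first order in $\Delta$, and we do not claim equality in Eq.~(\ref{main1}) at large energy differences for $d\ge2$. Finally, the constants depend on $d$, so the thermodynamic limit of a lattice at fixed $\hbar$ is not covered.

\appendix

\section{Finiteness of $\tau_J$}\label{app-finite}

Suppose that $\tau_J=\infty$ for an open $J$ that meets the classical energy range. Let $u_k(x)$ be the $k$th Taylor coefficient of $\Phi_t(x)$, which is a polynomial in $x$ of degree $\OO(k)$. By Cauchy's estimates, $|u_k|^{1/k}\to0$ uniformly on compact subsets of the nonempty open set $\{H_\cl\in J\}\subset\Gamma$.

In class (b), this set contains a real cube. In class (a), substitute $x_{rs}=z_r^*z_s/|z|^2$ and clear the denominator. This gives a polynomial of degree $\OO(k)$ in $(\operatorname{Re}z,\operatorname{Im}z)$, with the same decay on a real cube. Bernstein's lemma, applied in each variable, bounds such a polynomial at any fixed point by $C^k$ times its maximum on the cube. Hence $|u_k(x)|^{1/k}\to0$ for all $x\in\Gamma$. All trajectories are then entire, and $\tau=\infty$ at every energy.

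In class (b) with $m\ge2$, this is impossible. A particle released at rest obeys the real equation $\bm q''=\nabla V$ in imaginary time. For large $|\bm q|$,
\begin{equation}
\tfrac12(|\bm q|^2)''\ge\bm q\cdot\nabla V\ge c_0|\bm q|^{2m},\qquad c_0>0 .
\end{equation}
A particle released far enough from the origin therefore reaches infinity in a finite imaginary time.

\section{Polynomiality of $c_k$ and proof of Eq.~(\ref{local})}\label{app-coherent}

In class (a), $|\psi\ra$ has all $N$ particles in the one-particle state $z$. In class (b), it is the standard Gaussian wave packet centered at $x$.

By Eq.~(\ref{Heis}) and the Leibniz rule, $\mathcal L^kO$ is a polynomial in $X$ and $\hbar$ of total degree at most $\gamma k$. Its classical limit is the $k$th time derivative of $O_\cl$. It remains to consider $\la\psi|X_{\alpha_1}\cdots X_{\alpha_\ell}|\psi\ra$. In class (b), Wick's theorem shows that this is a polynomial in $\hbar$ of degree at most $\ell$, equal to $x_{\alpha_1}\cdots x_{\alpha_\ell}$ at $\hbar=0$.

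In class (a), each $X_\alpha$ is $\hbar$ times a sum of one-particle operators. Group the terms of the product according to which factors act on the same particle. A partition into $j$ blocks contributes an $N$-independent number times
\begin{equation}
\hbar^\ell N(N-1)\cdots(N-j+1)=\hbar^{\ell-j}\prod_{r=0}^{j-1}(1-r\hbar).
\end{equation}
Only $j=\ell$ survives at $\hbar=0$, and the same conclusion follows. This proves the first property of $c_k$.

For the second property, count the excitations above $|\psi\ra$. These are particles outside the state $z$ in class (a), and oscillator quanta in class (b). Write $X_\alpha-x_\alpha$ in terms of the corresponding creation and annihilation operators. It adds at most one excitation, and its norm on states with at most $j$ excitations is at most $C\sqrt{(j+1)\hbar}$. The operator $Q=H-e$ is a polynomial in $X-x$ and $\hbar$ with no constant term. Applying it $j$ times creates $\OO(j)$ excitations, so
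\begin{equation}
\|Q^j\psi\|\le\big(C_1\sqrt{j\hbar}\big)^j,\qquad j\hbar\le1 .
\end{equation}
Put $r=C_1\sqrt{3k\hbar}$, with $C_1\ge1$, and let $k\hbar$ be so small that $r\le1$. Then $\|Q^j\psi\|\le r^j$ for $0\le j\le3k$.

Let $\Pi$ project on the levels in $I$. By (S3), $\|O\phi\|\le C(\|\phi\|+\|Q^{l_0}\phi\|)$. For $0\le j\le k$ and $k\ge l_0$, one thus has
\begin{gather}
\|Q^j(1-\Pi)\psi\|\le\eta^{-2k}r^{j+2k},\\
\|OQ^j\psi\|,\ \|OQ^j\Pi\psi\|\le Cr^j .
\end{gather}
The difference in Eq.~(\ref{local}) equals
\begin{equation}
\frac1{k!}\la\psi|(1-\Pi)(\mathcal L^kO)+\Pi(\mathcal L^kO)(1-\Pi)|\psi\ra .
\end{equation}
Inserting $\mathcal L^kO=(i/\hbar)^k\sum_j\binom kj(-1)^jQ^{k-j}OQ^j$, one bounds it by
\begin{equation}
C\,\frac{2^k\eta^{-2k}r^{3k}}{\hbar^kk!}\le\big(C'\sqrt{k\hbar}\big)^k,
\end{equation}
where $k!\ge(k/\E)^k$ has been used. This is Eq.~(\ref{local}).

\section{Proof that Eq.~(\ref{null}) has no solution}\label{app-null}

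Write a traceless matrix of rank one as $x_{rs}=w_rz_s$, with $w,z\ne0$ and $\sum_rw_rz_r=0$. Then
\begin{align}
g={}&\mu_1(w_1^2z_0^2+w_0^2z_1^2)+\mu_2(w_2^2z_0^2+w_0^2z_2^2)\notag\\
&+\mu_3(w_2^2z_0z_1+w_0w_1z_2^2)\notag\\
&+\mu_4(w_1^2z_0z_2+w_0w_2z_1^2).
\end{align}
After a factor $i$ is absorbed into the time, the flow is $\dot z_r=\partial g/\partial w_r$ and $\dot w_r=-\partial g/\partial z_r$. It conserves $\sum_rw_rz_r$.

Suppose that Eq.~(\ref{null}) holds along a local solution. By analyticity, $z_1$ or $w_1$ vanishes identically. Exchanging $z$ and $w$ and reversing time if necessary, we may take $z_1\equiv0$. The trace condition gives $(w_0,w_2)=b(z_2,-z_0)$, with an analytic function $b$, and
\begin{subequations}\label{wdot}
\begin{align}
-\dot w_0&=w_1^2(2\mu_1z_0+\mu_4z_2)+2\mu_2w_2^2z_0,\\
-\dot w_1&=\mu_3w_2^2z_0,\\
-\dot w_2&=2w_0z_2(\mu_2w_0+\mu_3w_1)+\mu_4w_1^2z_0 .
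\end{align}
\end{subequations}
If $b\equiv0$, then $w_1\ne0$. The third equation gives $z_0=0$, and the first then gives $z_2=0$, which is impossible. We may therefore work on a time interval in which $b\ne0$.

Put $A=z_0(\mu_1z_0+\mu_4z_2)$, $B=\mu_3z_2^3$ and $D=\mu_2(z_0^4+z_2^4)$. One finds
\begin{equation}
g=Aw_1^2+Bw_1b+Db^2,\qquad\dot z_1=2Aw_1+Bb .
\end{equation}
Both expressions vanish, and hence $Bw_1+2Db=0$. This excludes $z_2=0$. In terms of $\rho=z_0/z_2$ and $\chi=w_1/w_0$, the two linear relations read
\begin{align}
2\chi\rho(\mu_1\rho+\mu_4)+\mu_3&=0,\label{n1}\\
\mu_3\chi+2\mu_2(\rho^4+1)&=0.\label{n2}
\end{align}
Eliminating $\chi$ gives an equation of degree six for $\rho$. So $\rho$ and $\chi$ are constant in time, and they are algebraic numbers. The relation $\dot w_1=\chi\dot w_0$, with Eq.~(\ref{wdot}) and $w_2=-\rho w_0$, then gives
\begin{equation}\label{n3}
\chi^3(2\mu_1\rho+\mu_4)=(\mu_3-2\mu_2\chi)\rho^3 .
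\end{equation}

Equations (\ref{n1})--(\ref{n3}) are homogeneous in the $\mu_t$. Multiplying the values (\ref{param}) by $125$, we may take
\begin{equation}
(\mu_1,\mu_2,\mu_3,\mu_4)=(2320,\,3425,\,3160,\,878).
\end{equation}
The prime $137$ divides $\mu_2=25\times137$ and none of the others. Let $|\cdot|_*$ be an extension of the $137$-adic absolute value to the algebraic numbers. Then $|\mu_2|_*<1$, while $2$, $\mu_1$, $\mu_3$ and $\mu_4$ have absolute value one.

If $|\rho|_*\le1$, Eq.~(\ref{n2}) gives $|\chi|_*<1$, whereas Eq.~(\ref{n1}) gives $|\chi|_*\ge1$. If $|\rho|_*>1$, Eq.~(\ref{n1}) gives $|\chi|_*=|\rho|_*^{-2}$. The two sides of Eq.~(\ref{n3}) then have the unequal absolute values $|\rho|_*^{-5}$ and $|\rho|_*^3$. Both cases are impossible, which completes the proof.

The conclusion is not special to these numbers. Equation (\ref{null}) is a set of homogeneous polynomial conditions on the projective variety of traceless matrices of rank one. By elimination theory, the vectors $(\mu_t)$ for which it has a solution form an algebraic set. We have exhibited a point outside this set. Hence $X_{11}$ is sensitive for an open dense set of couplings $(\mu_t)$, for all $\epsilon_r$ and all $\lambda\ne0$.

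\end{document}
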